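# THE SHORTEST AGING EXPERIMENT THAT CAN COUNT THE METASTABLE STATES OF A TRAP-MODEL SPIN-GLASS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long one subsystem of a spin-glass, described by the trap model with exponent $x$, must be watched before its number of metastable states can be measured. With $d\ge1$ noisy probes, the necessary and sufficient duration scales as $t_*\propto t_{erg}^{(4x+d)/(4x+2d)}$, which is $t_{erg}^{4/5}$ for one probe at $x=3/4$. Well before $t_*$, no analysis can tell the subsystem from an infinite one. Well after $t_*$, a count of repeated plateaus in the signal gives $t_{erg}$ without any fitted function. The smallest possible relative error is of order $(t_*/t)^x$. For a given number of jumps we obtain the optimal error with its exact constant, for general lifetime distributions and probes.

---

The response of a spin-glass depends on the time it has spent in the cold phase [1]. The trap model [2] attributes this to hops between metastable states whose lifetimes have a power-law tail of index $x<1$. Bouchaud, Vincent and Hammann [3] observed that a subsystem with $S$ states stops aging at $t_{erg}=\tau_0S^{1/x}$, and that this time might be inferred from a much shorter experiment. They fitted the departures from $t/t_w$ scaling of the bulk magnetisation with a phenomenological correction factor, and found $S\simeq10^{12}$–$10^{14}$.

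This number depends on the fitting procedure [4], and the departures have also been ascribed to the cooling protocol [5]. The model itself is now well understood, both in the aging regime [6] and on the scale $t_{erg}$ [7]. These works predict the dynamics when $S$ is given. To our knowledge, none provides an estimate of $S$ with a controlled error, or a limit on what can be measured. The question is natural for mesoscopic samples, where the noise of a small region can be followed directly [8].

Related counting problems have been studied in statistics. If each visited state could be named, one would use repeated visits, as in the birthday problem and its random-walk versions [9]. For noisy identities, Fewster, Stevenson and Borchers [10] proposed to compare all pairs of observations. Johndrow, Lum and Dunson [11] found in simulations that a population can be counted even when its members cannot be identified. Han and Niles-Weed [12] bounded the distance between noisy samples from a finite population, drawn without replacement, and independent samples. Their bounds require a finite $\chi^2$ capacity, which fails here.

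In this letter we solve the measurement problem for one aging subsystem. Let $\Delta$ be the integration time at which the signal of each of $d\geq1$ probes equals its noise. We prove that the threshold for measuring $S$ is
$$t_*\asymp\Delta\,(t_{erg}/\Delta)^{\zeta},\qquad \zeta=\frac{4x+d}{4x+2d},\tag{1}$$
and we find the best precision available beyond it.

The mechanism is simple. A sojourn of length $T$ fixes the signal of a state to within $(\Delta/T)^{1/2}$, which distinguishes $(T/\Delta)^{d/2}$ values. About $(t_{erg}/T)^x$ states live longer than $T$. Let $T_*$ be the length at which these two numbers are equal. States deeper than $T_*$ can be recognised, and they receive about $(t/T_*)^x$ visits in a time $t$. By the birthday rule, one of them is first seen twice at $t\simeq(T_*t_{erg})^{1/2}$, which is (1). The difficulty is to prove that the far more numerous visits to shallow states do not allow anything better.

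Let us first fix the model. The $S$ states have independent lifetimes $\tau_i$, with density
$$\psi(\tau)=x\tau_0^x\,\tau^{-1-x}\qquad(\tau\ge\tau_0,\ 0<x<1).$$
Each state also has a signature $m_i$, an independent standard Gaussian vector in $\mathbb R^d$ (magnetisation components or conductances, for example). The system starts in a uniformly chosen state. It stays in state $i$ for an exponential time of mean $\tau_i$, and then jumps to a state chosen uniformly among all $S$. The *signal* is
$$dY(s)=m_{i(s)}\,ds+\sqrt\Delta\,dB(s),$$
where $B$ is a Brownian motion. The *full record* consists of the signal and all the jump times; for $d=0$ it consists of the jump times only. Probabilities include the draw of the landscape. In all limits $x,d,\tau_0,\Delta$ are fixed, and $c,C$ denote positive constants.

A sojourn yields a *reading* $y=(u,z)$, made of its length $u$ and its mean signal $z$. Given $u$, the vector $z$ is Gaussian with mean $m_i$ and variance $\Delta/u$ per component. The rest of the signal during the sojourn is a Brownian bridge, which carries no information.

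We begin with a result that does not depend on these special forms. Let the states carry independent parameters $\theta$ of law $\mu$. Each visit gives an independent reading of law $p_\theta\,dQ$, where $Q$ is the averaged law, so that $\int p_\theta\,d\mu=1$. Unmarked integrals, norms and scalar products refer to $Q$ and its powers. Two readings of the *same* state have density
$$k(y,y')=\int p_\theta(y)p_\theta(y')\,d\mu(\theta).$$
Define
$$W(S)=\iint\frac{k^2}{1+k/S},\qquad V(S)=\int\min(S,\|p_\theta\|^2)\,d\mu .\tag{2}$$
Both are nondecreasing in $S$, while $W/S$ and $V/S$ are nonincreasing. We shall see that $W\le V$. One may think of $W$ as the number of recognisable states.

**Theorem 1.** *Let $S_0\to\infty$, and write $W=W(S_0)$, $V=V(S_0)$. Suppose that $n$ readings are taken, with*
$$\frac{nV}{S_0W}\to0,\qquad J\equiv\frac{n^2W}{2S_0^2}\to\infty .$$
*Let $\epsilon\to0$ with $\epsilon^2J\to\infty$. Then, the infimum being over all estimates $\rho$ of $1/S$,*
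$$\inf_\rho\ \max_{|\ln(S/S_0)|\le\epsilon}E\,(S\rho-1)^2=\frac{1+o(1)}J.\tag{3}$$
*The pair sum (4) attains this value, and it is unbiased for every $S$.*

*Proof of the upper bound.* Put $g=k/(1+k/S_0)$, $g_1(y)=\int g(y,\cdot)$ and $g_0=\int g_1$. Since $0\le g\le k$, both $g_1$ and $g_0$ lie in $[0,1]$. Following Hoeffding [13], centre the kernel: $\bar g(y,y')=g(y,y')-g_1(y)-g_1(y')+g_0$ integrates to zero in each variable. Set
$$\rho=\frac{U}{\binom n2(W-g_0)},\qquad U=\sum_{i<j}\bar g(y_i,y_j).\tag{4}$$
Two readings come from the same state with probability $1/S$, and $\iint\bar gk=W-g_0$. Hence $E\rho=1/S$.

Let $S/S_0\in[\frac12,2]$. The hypotheses give $n/S\to0$ and $W\to\infty$. From $\iint g^2(1+k/S_0)=W$ and $|\bar g-g|\le2$ we obtain
$$E\,\bar g(y_1,y_2)^2\le(1+o(1))W\max(1,S_0/S),\qquad\iint\bar g^2\le CW,\qquad\iint\bar g^2k\le CSW.$$
To bound the covariances, condition on which visits share a state. A product of two terms of $U$ has mean zero if one of its readings appears only once and shares its state with none of the others. In the remaining cases we use Cauchy–Schwarz.

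For the pairs $(1,2),(1,3)$, the surviving groupings are $\{1\}\{23\}$ and $\{123\}$. They contribute at most $CW/S$. For the pairs $(1,2),(3,4)$, the grouping $\{12\}\{34\}$ contributes no more than the product of the means. The groupings $\{13\}\{24\}$, $\{14\}\{23\}$ and $\{1234\}$ contribute at most $CW/S^2$.

The covariances therefore sum to at most $CW(n^3/S+n^4/S^2)=o(n^2W)$, and
$$E(S\rho-1)^2\le(1+o(1))\,\frac{2S^2}{n^2W}\max(1,S_0/S).\tag{5}$$
∎

For the lower bound we make $S$ a continuous parameter. Take a Poisson number of readings, of mean $\nu\le S$, and put $\lambda=\nu/S$. The numbers of visits to the states are then independent Poisson variables of mean $\lambda$, so the number of visited states is binomial. Replace that number by a Poisson variable with the same mean. This costs at most $\lambda$ in total variation, since a binomial law with success probability $p$ is within $p$ of the Poisson law with the same mean [14].

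After this change, the states visited exactly $j$ times produce independent Poisson processes $\eta_j$ of $j$-tuples of readings. Their intensities are $c_jk_j$, where
$$c_j=Se^{-\lambda}\lambda^j/j!,\qquad k_j=\int p_\theta^{\otimes j}\,d\mu .$$
Call the unordered collection $\eta$ of all these readings the *cloud*. It is defined for every real $S\ge\nu$. For integer $S$, let $P_{n,S}$ be the law of the first $n$ readings in the original model. By exchangeability, $n$ points drawn without replacement from the cloud have a law within
$$\nu/S+P(\mathrm{Poisson}(\nu)<n)\tag{6}$$
of $P_{n,S}$. The key step is a bound on the Fisher information of the cloud.

**Lemma.** *Fix $\nu\ge1$ and put $\beta=-\ln S$. For each $S\ge\nu$ there is a centred random variable $Z$ such that, for every bounded function $F$ of the cloud,*
$$\frac{d}{d\beta}EF=E[FZ],\qquad EZ^2\le\tfrac12\lambda^2W(S)+C\lambda^3V(S).\tag{7}$$
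*The constant $C$ is absolute.*

*Proof.* In this proof $W$, $V$ and $g=k/(1+k/S)$ are evaluated at $S$. Call $\theta$ *faint* if $\|p_\theta\|^2\le S$. The other states have $\mu$-measure at most $V/S$.

Let $A_r=\int_{\rm faint}p_\theta^{\otimes r}d\mu$. We have $0\le\langle p_\theta,p_{\theta'}\rangle\le\frac12(\|p_\theta\|^2+\|p_{\theta'}\|^2)$ and $\int\langle p_\theta,p_{\theta'}\rangle d\mu(\theta')=1$. Hence, for $r\ge2$,
$$\|A_r\|^2=\iint_{\rm faint}\langle p_\theta,p_{\theta'}\rangle^r\,d\mu\,d\mu\le S^{r-2}\int_{\rm faint}\|p_\theta\|^2d\mu\le S^{r-2}V.\tag{8}$$
The minimum of $a^2+S(k-a)^2/k$ over $a$ is $k^2/(1+k/S)$, attained at $a=g$. Choosing $a=A_2$ instead gives $W\le\|A_2\|^2+S\iint(k-A_2)\le V$, as announced.

Write a dot for $d/d\beta$. Then $\dot c_j=(j-1-\lambda)c_j$, and $\sum_jj\dot c_j=0$ because $\sum_j jc_j=\nu$. Differentiating the Poisson weights gives
$$\frac d{d\beta}EF=\sum_{j\ge1}\dot c_j\int E\big[F(\eta+y_1+\dots+y_j)-F(\eta)\big]\,k_j ,\tag{9}$$
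where $\eta+y$ is the cloud with the reading $y$ added. We split $k_j=a_j+b_j$ into nonnegative parts, with
$$a_1=1,\qquad a_2=g,\qquad a_j=A_j\quad(j\ge3).$$
The part $b_j$ will be treated as a visible tuple. The part $a_j$ will be hidden among the states visited once.

Let $M_j$ be the sum of $b_j/k_j$ over the tuples of $\eta_j$, minus its mean. Its variance is $c_j\int b_j^2/k_j$. By Mecke's formula, the part $b_j$ contributes $(\dot c_j/c_j)E[FM_j]$ to (9).

For the parts $a_j$, let $D_yF=F(\eta+y)-F(\eta)$. The increment in (9) is the sum of the iterated differences of $F$ over all nonempty subsets of $\{y_1,\dots,y_j\}$. These parts therefore contribute
$$\sum_{r\ge1}\int f_r\,E[D^rF],\qquad f_r=\sum_{j\ge r}\dot c_j\binom jr a_{j,r},$$
where $a_{j,r}$ is the $r$-point marginal of $a_j$. The rearrangement is allowed because $\sum_j3^j|\dot c_j|<\infty$.

We now use the multiple Wiener–Itô integrals $I_r$ of the Poisson process $\eta_1$ [15]. They are centred and mutually orthogonal. For symmetric square-integrable $f$ they satisfy
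$$E\,I_r(f)^2=r!\,c_1^r\|f\|^2,\qquad E[F\,I_r(f)]=c_1^r\int f\,E[D^rF].$$
We apply the second identity conditionally on the $\eta_j$ with $j\geq2$. This gives the first part of (7), with
$$Z=\sum_{r\ge1}c_1^{-r}I_r(f_r)+\sum_{j\ge2}(\dot c_j/c_j)M_j,$$
provided that its variance
$$EZ^2=\sum_{r\ge1}\frac{r!\,\|f_r\|^2}{c_1^r}+\sum_{j\ge2}(j-1-\lambda)^2c_j\int\frac{b_j^2}{k_j}$$
is finite. There are five kinds of terms.

- **$j=2$.** Since $b_2=gk/S$, this term is at most $\frac12\lambda^2\iint g^2k/S$.
- **$j\ge3$.** Here $\int b_j^2/k_j\le\int b_j\le V/S$. These terms sum to at most $C\lambda^3V$.
- **$r=1$.** The identity $\sum_j j\dot c_j=0$ gives $f_1=-\sum_{j\ge2}j\dot c_jb_{j,1}$. Each marginal $b_{j,1}$ lies in $[0,1]$ and has integral at most $V/S$ (for $j=2$ the integral is $W/S$). Thus $\|f_1\|\le CS\lambda^2\sqrt{V/S}$, and the term is at most $C\lambda^3V$.
- **$r=2$.** By (8), $\|f_2\|\le c_2\|g\|+CS\lambda^3\sqrt V$. Also $c_2/c_1=\lambda/2$ and $\|g\|^2\le W\le V$. The term is at most $\frac12\lambda^2\|g\|^2+C\lambda^3V$.
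- **$r\ge3$.** Use (8), $|\dot c_j|\le jc_j$, and $\sum_jjc_j\binom jr=S\lambda^r(r+\lambda)/r!$. The $r$-th term is at most $V(\lambda e^\lambda)^r(r+1)^2/r!$. These terms sum to at most $C\lambda^3V$.

The two leading contributions add up to $\frac12\lambda^2\iint g^2(1+k/S)=\frac12\lambda^2W$. ∎

*Proof of the lower bound in Theorem 1.* Fix $A>0$, and put $h=A/\sqrt J$, $\beta_0=-\ln S_0$ and $\nu=n+n^{2/3}$. Given $\rho$, move it to the nearest point of $[e^{\beta_0-h},e^{\beta_0+h}]$, and let $F$ be the logarithm of the result. For $|\beta-\beta_0|\le h$ and $S=\lceil e^{-\beta}\rceil$,
$$|F-\beta|\le(1+o(1))|S\rho-1|+O(1/S_0).$$
The last term is $o(J^{-1/2})$, since $J=o(S_0)$. For large $S_0$, these values of $S$ lie in the range allowed in (3).

Now evaluate $F$ on $n$ points drawn from the cloud with parameter $\beta$. By (6), and by (7) for the rounding of $e^{-\beta}$, this changes the law of $F$ by $o(1)$ in total variation. Since $J(F-\beta)^2\le4A^2$, it changes $J\,E(F-\beta)^2$ by $o(1)$. Averaging $F$ over the choice of the $n$ points can only lower the error, and makes $F$ a function of the cloud.

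We finish with the van Trees argument [16]. Let $w(\beta)=h^{-1}\cos^2[\pi(\beta-\beta_0)/2h]$ on $|\beta-\beta_0|\le h$. Integration by parts and (7) give
$$\int E\big[(F-\beta)(Z+w'/w)\big]\,w\,d\beta=1 .$$
On this interval $EZ^2\le(1+o(1))J$, and $\int w'^2/w\,d\beta=\pi^2J/A^2$. By Cauchy–Schwarz,
$$J\int E(F-\beta)^2\,w\,d\beta\ge\big(1+\pi^2/A^2+o(1)\big)^{-1}.$$
Let $S_0\to\infty$ and then $A\to\infty$. ∎

The Lemma also compares distant values of $S$. For $0\le F\le1$ it gives $|dEF/d\beta|\le C\lambda\sqrt V$, and $\lambda\sqrt V$ decreases at least as fast as $S^{-1/2}$. As $S\to\infty$, the cloud tends in total variation to a Poisson process of intensity $\nu Q$. Integrating in $\beta$, and using (6) with $\nu=2n$, we obtain for $2n\le S\le S'\le\infty$
$$\|P_{n,S}-P_{n,S'}\|_{TV}\le C\,\frac nS\sqrt{V(S)}\,\min\!\Big(1,\ln\frac{S'}S\Big)+\frac{4n}S+\frac4n .\tag{10}$$
Here $P_{n,\infty}=Q^n$ describes a system that ages for ever.

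We now return to the trap model, where $W$ can be computed. Put
$$\gamma=x+\frac d2,\qquad\alpha=\frac x\gamma,\qquad\kappa=\Gamma(2+x)\left[\frac{1+x}{x\,\Gamma(1+x)}\right]^\alpha\frac{\Gamma(1+x+\alpha)^2}{\Gamma(2+2x+2\alpha)} .$$

**Theorem 2.** *As $S\to\infty$ one has $V=O(W)$, and*
$$W\sim\frac{\kappa}{(1-\alpha^2)^{d/2}}\,\frac{\pi\alpha}{\sin\pi\alpha}\Big(\frac{t_{erg}}\Delta\Big)^{\frac{xd}{2x+d}}\quad(d\ge1),\qquad W\sim\kappa\ln S\quad(d=0).\tag{11}$$
*Thus (3) holds whenever $n\ll S_0$ and $J\to\infty$.*

*Define $t_*=t_{erg}W^{-1/(2x)}$, with $t_{erg}$ and $W$ evaluated at $S_0\to\infty$. For $d\ge1$ this agrees with (1). Observe the full record up to a time $t\to\infty$.*

*(i) If $t\ll t_*$, the laws of the record for $S=S_0$ and for $S=\infty$ are at total variation distance $o(1)$.*

*(ii) If $t_*\ll t\ll t_{erg}$, the optimal relative error is of order $e_t=(t_*/t)^x$. Precisely, for each $\delta>0$ there are $c_\delta,C_\delta>0$ such that, for large $S_0$:*

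- *some estimate has $P(|S\rho-1|>C_\delta e_t)\le\delta$ for all $S\in[S_0,2S_0]$;*
- *every estimate has $P(|S\rho-1|>c_\delta e_t)\ge\frac12-\delta$ for some such $S$.*

*Proof.* Let $q_j(s)=\int\psi(\tau)\tau^{-j}e^{-s/\tau}d\tau$. Then $q_j(s)\sim x\Gamma(j+x)\tau_0^xs^{-j-x}$ at large $s$, and $q_j(s)\asymp(1+s)^{-j-x}$ for all $s\geq0$. One sojourn length has density $q_1(u)$. Two sojourn lengths in the same state have density $q_2(u+u')$.

*The bound on $V$.* Write $\phi_v$ for the centred Gaussian density of variance $v$ per component. For $v=\Delta/u$,
$$\int\frac{\phi_v(z-m)^2}{\phi_{1+v}(z)}\,dz=\Big[\frac{(1+v)^2}{v(2+v)}\Big]^{d/2}e^{|m|^2/(2+v)}\le(1+u/\Delta)^{d/2}e^{|m|^2/2}.$$
Integrating against $\tau^{-2}e^{-2u/\tau}du/q_1(u)$ gives $\|p_\theta\|^2\le C\tau^\gamma e^{|m|^2/2}$. For $d\ge1$ we have $\alpha<1$, so $Ee^{\alpha|m|^2/2}<\infty$; for $d=0$ this factor is absent. In both cases $\mu(\|p_\theta\|^2>r)\le Cr^{-\alpha}$. Hence $V\le CS^{1-\alpha}$ for $d\ge1$, and $V\le C\ln S$ for $d=0$.

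*The asymptotics of $W$.* Let $P_2$ be the law of two readings $(u,z),(u',z')$ of one state. From (2),
$$W=\int_0^\infty P_2(k>r)\,(1+r/S)^{-2}\,dr.\tag{12}$$
Put $s=u+u'$ and $\omega=uu'/s^2$. Under $P_2$, the ratio $u/s$ is uniform on $(0,1)$ and independent of $s$, and $P_2(s>\sigma)\sim\Gamma(2+x)(\tau_0/\sigma)^x$. With $v'=\Delta/u'$ we may write
$$z'=\sqrt{1+v'}\,H,\qquad z=\frac{z'}{1+v'}+\sqrt{v+\frac{v'}{1+v'}}\;G,$$
where $G,H$ are independent standard Gaussian vectors, independent of $(u,u')$.

The kernel $k$ is the product of $q_2(s)/[q_1(u)q_1(u')]$ and a Gaussian factor. This factor is the density of $z$ given $z'$, divided by $\phi_{1+v}(z)$. As $s\to\infty$ at fixed $u/s$, $G$ and $H$, it follows that $k\sim Ks^\gamma$, with
$$K=\frac{1+x}{x\,\Gamma(1+x)}\,\tau_0^{-x}\Delta^{-d/2}\,\omega^{1+\gamma}\,e^{(|H|^2-|G|^2)/2}.$$
The Gaussian factor also equals the density of $z'$ given $z$, divided by $\phi_{1+v'}(z')$. That conditional variance is at least $v'$, so $k\le C(1+s)^\gamma e^{|H|^2/2}$ for all $s$.

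Consequently $r^\alpha P_2(k>r\mid u/s,G,H)$ tends to $\Gamma(2+x)\tau_0^xK^\alpha$, and it is bounded by $Ce^{\alpha|H|^2/2}$. We have
$$E\omega^{\alpha+x}=\frac{\Gamma(1+x+\alpha)^2}{\Gamma(2+2x+2\alpha)},\qquad Ee^{\alpha(|H|^2-|G|^2)/2}=(1-\alpha^2)^{-d/2},$$
the second average being 1 when $d=0$. Dominated convergence gives
$$P_2(k>r)\sim\kappa\,(1-\alpha^2)^{-d/2}(\tau_0/\Delta)^{\alpha d/2}\,r^{-\alpha}.$$
Insert this in (12). For $\alpha<1$, use $\int_0^\infty r^{-\alpha}(1+r)^{-2}dr=\pi\alpha/\sin\pi\alpha$ and $\alpha d/2=x(1-\alpha)$. For $\alpha=1$, the integral (12) is asymptotic to $\kappa\ln S$. This proves (11) and $V=O(W)$.

*From jumps to time.* For $t\ge\tau_0$ and $S\le\infty$,
$$P(u_1+\dots+u_n>t)\le Cn(\tau_0/t)^x,\qquad P(u_1+\dots+u_n\le t)\le n/S+e^{-cn(\tau_0/t)^x}.\tag{13}$$
The first bound is Markov's inequality for $\sum_i\min(u_i,t)$. For the second, at least $n/2$ of the visits are first visits, except with probability $n/S$. Their lengths are independent, and each exceeds $t$ with probability at least $c(\tau_0/t)^x$.

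Take $n=\lceil a(t/\tau_0)^x\rceil$ with $a$ small. By (13), the record contains $n$ complete readings with probability at least $1-Ca-o(1)$. Then (5) and Chebyshev's inequality give the first half of (ii).

Next take $n=\lceil A(t/\tau_0)^x\rceil$ with $A$ large. Except with probability $e^{-cA}+o(1)$, the record is a function of the first $n$ readings and of independent Brownian bridges. Moreover $(n/S_0)\sqrt V\le CA/e_t$. Equation (10) with $S'=\infty$ now proves (i), on letting $A\to\infty$ last.

For the second half of (ii), take $S'=\lceil S_0(1+3c_\delta e_t)\rceil$; the rounding is negligible since $e_t\ge S_0^{-1/2}$. The records for $S_0$ and $S'$ are within $CAc_\delta+2e^{-cA}+o(1)$ in total variation. This is below $2\delta$ for suitable $A$ and $c_\delta$. No value of $\rho$ has relative error at most $c_\delta e_t$ for both $S_0$ and $S'$, so the two failure probabilities sum to at least $1-2\delta$. ∎

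The estimate (4) uses all the jump times and a prior guess $S_0$. Neither is needed to reach the threshold (1). Let $d\ge1$ and set
$$T=\Delta\,(t/\Delta)^{4x/(4x+d)},\qquad L=\ln(T/\Delta).$$
Choose an integer $\ell\ge3$, and treat the signal on $[0,t]$ as follows.

1. Average the signal over consecutive blocks of length $T/\ell$.
2. *Link* two adjacent blocks if their averages differ by at most $L\sqrt{\Delta/T}$.
3. Call a maximal chain of at least $\ell$ linked blocks a *plateau*. Its *level* is the average over its second block.
4. Count the number $N$ of plateaus, and the number $R$ of pairs of plateaus whose levels differ by at most $\ell\sqrt{\Delta/T}$.

The estimate of the ergodic time is
$$\hat t=\frac T2\left[\frac{N^2}{2\,\Gamma(1+x)\,R}\right]^{1/x}.\tag{14}$$
It requires only $x$ and the noise level $\Delta$.

**Theorem 3.** *Let $S\to\infty$ and $t_*\ll t\le t_{erg}(\ln S)^{-4/x}$. For every $\delta>0$ there is an $\ell=\ell(\delta,x,d)$ such that*
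$$\limsup P\big(|\hat t/t_{erg}-1|>\delta\big)\le\delta .$$

*Proof.* Take $\Delta=1$, and put $b=T/\ell$ and $h=T/L^2$. By (13), the number of sojourns begun before $t$ lies between $at^x$ and $At^x$, outside an event whose probability can be made arbitrarily small. Note that $(t/T)^x=T^{d/4}$.

Given the landscape, the sojourn lengths are independent and identically distributed. Since $ST^{-x}\to\infty$, Chebyshev's inequality shows that their conditional law satisfies, with probability tending to one,
$$P(u>h)\ge ch^{-x},\qquad P(u>2b)\ge cb^{-x},\qquad E\min(u,h)\le Ch^{1-x}.$$
The following four properties then also hold with probability tending to one.

(A) *The noise in every block average is at most $L/(2\sqrt T)$.* Each block fails with probability at most $e^{-cL^2}$, and the number of blocks is polynomial in $T$.

(B) *Every quarter of a block contains a jump-free stretch of length $h$.* From any state, the mean time needed to complete such a stretch is at most $h+E\min(u,h)/P(u>h)\le Ch$. Iterating Markov's inequality, each quarter fails with probability at most $e^{-cL^2}$.

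(C) *If a sojourn lasts at least $h$, no other sojourn in the same state lies within a time $2b$ of it.* Let $M=\lceil T^xL^2\rceil$. Except with probability $At^xe^{-cL^2}$, any $M$ consecutive sojourns include one longer than $2b$. The ranks of an offending pair then differ by at most $M$. The expected number of such pairs is at most
$$Ct^xMh^{-x}/S\le C(t/t_{erg})^xL^{2+2x}\to0 .$$

(D) *If a sojourn overlaps a block for a time at least $h$, and its state is absent from an adjacent block, the two blocks are not linked.* Each sojourn accounts for at most two such pairs of blocks, so their expected number is at most $C(t/h)^x=CT^{d/4}L^{2x}$. Given the trajectory, the difference of the two averages is Gaussian, with variance at least $(h/b)^2$ per component. A link thus has probability at most $CT^{-d/2}L^{3d}$. The product of these two bounds tends to zero.

Suppose now that two blocks are linked. By (B), some sojourn overlaps the first quarter of the first block for a time at least $h$. By (D), its state appears in the second block. By (C), that appearance belongs to the same sojourn. The same argument applies to the last quarter of the second block. So a single sojourn covers the common boundary and three quarters of each block. Conversely, by (A), adjacent blocks inside one sojourn are linked.

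It follows that each plateau comes from one sojourn of length at least $(1-2/\ell)T$. Each sojourn that spends at least $(1+2/\ell)T$ in $[0,t]$ gives a plateau, and no sojourn gives two. The level is the average over the first or the second complete block of the sojourn.

It remains to count. Fix $n\asymp t^x$ and $T'\asymp T$. Among the first $n$ sojourns, consider those longer than $T'$, and the pairs of these that share a state. The two mean counts are asymptotically
$$n\,\Gamma(1+x)\Big(\frac{\tau_0}{T'}\Big)^x\qquad\text{and}\qquad\frac{n^2}{2S}\,\Gamma(1+x)\Big(\frac{\tau_0}{2T'}\Big)^x.\tag{15}$$
Both diverge; for the second, this is because $t^2/T=t^{1/\zeta}\gg t_{erg}$.

In either count, a positive covariance between two terms arises only when all the visits involved share one state. Each variance is therefore at most $1+O(n/S)$ times the mean, and each count divided by its mean tends to one in probability. The counts are monotone in $n$, so the convergence is uniform for $at^x\le n\le At^x$. It thus holds at the random number of sojourns actually observed.

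Finally, condition on the trajectory. Two long sojourns in different states have matching levels with probability $O(T^{-d/2})$. There are $O(T^{d/2})$ such pairs, so they add only $O(1)$ to $R$ in probability. Two long sojourns in the same state fail to match with probability at most $8d/\ell$, by Markov's inequality and the four possible choices of blocks. Except with probability $8d/\sqrt\ell$, at most a fraction $1/\sqrt\ell$ of the true pairs is missed.

Hence $N$ and $R$ equal the quantities (15) with $T'=T$, up to factors $1+O(\ell^{-1/2})+o(1)$. The unknown $n$ cancels in $N^2/2R$, leaving $\Gamma(1+x)(2t_{erg}/T)^x$. Taking $\ell$ large completes the proof. ∎

These results call for several comments.

a) The signal is part of the full record, so Theorem 2(i) applies to it too. The threshold (1) is therefore sharp whether or not the jumps are resolved. At $t_*$, only a vanishing fraction of the states, of order $W^{-1/2}$, has been visited. Table I gives $\zeta$ for values of $x$ reported in [3]. As an illustration, take $x=3/4$, $t_{erg}=10^6$ s and a hypothetical $\Delta=1$ ms. Omitting prefactors, (1) gives about $1.6\times10^4$ s for one probe and $10^3$ s for three.

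b) The case $d=0$ covers every observable built from jump times, such as the absence of a jump between $t_w$ and $t_w+t$. For one subsystem, such observables reveal nothing about $S$ at times much shorter than $t_{erg}(\ln S)^{-1/(2x)}$. A single noisy probe turns this logarithmic gain into a power. There is no conflict with [3], where a bulk sample averages a small correction over many subsystems. Formula (14) measures each subsystem separately, and so needs no assumption about the distribution of their sizes.

c) Theorem 1 uses neither the power law nor Gaussian noise. In the limit of perfect identification $W\to S$, and $J$ becomes the birthday value $n^2/2S$. Equation (2) gives the exact price of imperfect identification. Under the hypotheses of the theorem, comparing readings in pairs, as advocated in [10], loses nothing asymptotically when the pairs are weighted as in (4).

d) The proofs concern one undisturbed run of the mean-field trap model. Repeated quenches, hierarchical landscapes and coloured noise are not treated, and we have analysed no data. The optimal constant is obtained for a fixed number of jumps; for a fixed duration we obtain the optimal order. As in [3], converting (14) into $S=(t_{erg}/\tau_0)^x$ requires a value of $\tau_0$.

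To summarize, the number of metastable states of a trap-model subsystem can be measured with vanishing relative error long before aging stops. The shortest time in which this is possible is the geometric mean of the ergodic time and the lifetime beyond which a state can be recognised. A count of repeated plateaus reaches this limit, and no treatment of the record can beat it. Formula (14) could be tried on noise traces of mesoscopic samples [8], as a check of the bulk estimate that does not rely on departures from $t/t_w$ scaling.

**Table I.** The exponent $\zeta$ of Eq. (1). For $d=0$ there is a logarithmic correction.

| Sample in [3] | $x$ | $d=0$ | $d=1$ | $d=3$ | $d\to\infty$ |
|---|---|---|---|---|---|
| AgMn, 9 K | 0.65 | 1 | 0.78 | 0.65 | 1/2 |
| CrIn, 12 K | 0.76 | 1 | 0.80 | 0.67 | 1/2 |
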